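\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\HH{{\mathcal H}}
\def\JJ{{\mathcal J}}
\def\PP{{\mathcal P}}
\def\AAA{{\mathcal A}}
\def\e{\varepsilon}
\def\f{\varphi}
\def\a{\alpha}
\def\g{\gamma}
\def\l{\lambda}
\def\L{\Lambda}
\def\k{\varkappa}
\def\O{\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Failure of the Wolff lower bound]
{Radial antisymmetric kernels, related capacities, and the failure of the Wolff lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singular integrals in $\R^d$ with kernels $x/(|x|\f(|x|))$, where $\f(t)\approx t^s$. For every $s\in(1,d)$ we construct a smooth kernel of this form and a compact set of finite $s$-dimensional measure which has positive capacity for it. For integer $s$ the set is purely unrectifiable. The function $\f$ can be taken increasing if $s>4$, and convex if $s>6$. Thus the description of Riesz capacities by Wolff potentials, and the rectifiability theorem for Riesz transforms, do not extend to kernels of the same size and direction, not even within the class of Adams and Eiderman. We also prove their conjecture on integer $s$, and show that boundedness of the transform need not imply the growth condition.
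\end{abstract}
\maketitle

\section{Introduction}

Given a positive continuous function $\f$ on $(0,\infty)$, put
$$
K_\f(x)=\frac{x}{|x|}\,\frac1{\f(|x|)},\quad x\in\R^d\setminus\{0\}.
$$
With a finite positive Borel measure $\mu$ and $\e>0$ we associate the operator and the transforms
\begin{gather*}
\mathfrak R^\f_{\mu,\e}f(x)=\int_{|y-x|>\e}K_\f(y-x)f(y)\,d\mu(y),\\
R^\f_{\mu,\e}=\mathfrak R^\f_{\mu,\e}\mathbf1,\qquad R^\f_\mu=\lim_{\e\to0}R^\f_{\mu,\e},\qquad R^\f_{\mu,*}=\sup_{\e>0}|R^\f_{\mu,\e}|.
\end{gather*}
We say that $\mathfrak R^\f_\mu$ is bounded if the operators $\mathfrak R^\f_{\mu,\e}$ are bounded on $L^2(\mu)$ uniformly in $\e$. Write $\mu\in\Sigma_\f$ if $\mu(B(x,r))\le\f(r)$ for all balls. Following Adams and Eiderman \cite{AE}, define the capacity of a compact set $E$ by
$$
\g_{\f,+}(E)=\sup\{\|\mu\|:\ \mu\in\Sigma_\f,\ \supp\mu\subset E,\ \|R^\f_\mu\|_\infty\le1\}.
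$$
The choice $\f(t)=t^s$ gives the $s$-Riesz transform and its capacity.

Suppose that $\f(t)\approx t^s$, $0<s<d$. The relevant Wolff potential is
$$
W^\mu(x)=\int_0^\infty\bigg(\frac{\mu(B(x,t))}{t^s}\bigg)^2\frac{dt}t .
$$
If $\f$ is increasing, $W^\mu$ is comparable with the $\f$-Wolff potential of \cite{AE}. The central question is whether, for non-integer $s$,
\begin{equation}\label{f11}
\sup_{\e>0}\int|R^\f_{\mu,\e}|^2\,d\mu\ge c\int W^\mu\,d\mu
\end{equation}
and
\begin{equation}\label{f12}
\g_{\f,+}(E)\le C\,\dot C_{\frac23(d-s),\frac32}(E),
\end{equation}
where $\dot C_{\a,p}$ is the Riesz capacity of nonlinear potential theory \cite{AH}. The opposite inequalities hold for every antisymmetric Calder\'on--Zygmund kernel \cite{ENV}, \cite{AE}. Sets of finite Hausdorff measure $\HH^s$ are null for the right hand side of \eqref{f12}, so \eqref{f12} predicts that they have zero capacity $\g_{\f,+}$. For integer $s$ this is false for flat discs, and one expects it only for purely unrectifiable sets.

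Much is known for $\f(t)=t^s$. The case $0<s<1$ is due to Prat \cite{P} and to Mateu, Prat and Verdera \cite{MPV}. For $d-1<s<d$, sets of finite measure were treated by Eiderman, Nazarov and Volberg \cite{ENV2}, and \eqref{f12} was proved by Jaye, Nazarov, Reguera and Tolsa \cite{JNRT}. For $s=d-1$, boundedness of the Riesz operator on a set of finite measure implies rectifiability; see \cite{L} for $d=2$ and \cite{NToV} in general. For Ahlfors regular measures of higher codimension, a proof of uniform rectifiability is given in the recent preprint \cite{O}.

Adams and Eiderman showed that for small $s$ the homogeneity of the kernel is irrelevant. Their class $\Phi$ consists of the increasing, differentiable, unbounded, doubling functions with $\f(0)=0$ which are concave or convex. They proved the opposite inequalities to \eqref{f11}, \eqref{f12} in all of $\Phi$. They proved the inequalities themselves for concave $\f\in\Phi$ with $\f(2t)\le2^\sigma\f(t)$, $\sigma<1$. It is natural to ask whether the same robustness persists for $s>1$, where their class consists of convex functions.

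We show that it does not. The failure occurs for integer and non-integer $s$ alike, and also in the range $d-1\le s<d$, where the corresponding statements for the Riesz kernel are theorems. We do not settle \eqref{f11} or \eqref{f12} for the Riesz kernel itself with $1<s<d-1$. Our examples show that a proof in that range has to use more than the size, smoothness, rotational symmetry and direction of the kernel. For $s>6$, monotonicity and convexity of $\f$ are not enough either.

Bounded singular integrals on purely unrectifiable sets were constructed earlier by David \cite{D}, Jaye and Nazarov \cite{JN}, and Mateu and Prat \cite{MP}. The kernels in those papers are not positive multiples of $x$, so their forces are not repulsive. For a repulsive kernel the force at an extreme point of a cluster has a definite sign, and this is the source of the negative results for regular sets, see for example \cite{V}. We avoid extreme points by using a measure whose support is an entire subspace. It is a variant of the classical Riesz product \cite[Chapter V]{Z}, with a feedback which keeps its $s$-dimensional density bounded. Its spectrum lies near a sparse family of spheres through lattice points, and we make $\widehat{K_\f}$ vanish there. The sparsity of these spheres is also what underlies Falconer's lattice example in the distance problem \cite{F}, and Fourier transforms vanishing on them occur in the Steinhaus problem \cite{KW}.

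The letters $c,C$ stand for positive constants which may change from line to line.

\section{Main results}

All our kernels are exactly self-similar.

\begin{definition}
A function $\f$ belongs to $\PP_s$ if it is positive and $C^\infty$ on $(0,\infty)$, and $\f(\L t)=\L^s\f(t)$ for all $t>0$ and some $\L>1$. We call $\L$ a period of $\f$, and set $\f(0)=0$.
\end{definition}

If $\f\in\PP_s$, then $\f(t)\approx t^s$ and $|\partial^\g K_\f(x)|\le C_\g|x|^{-s-|\g|}$ for all $\g$. Every convex function in $\PP_s$ belongs to $\Phi$.

\begin{theorem}\label{th21}
Let $1<s<d$. There exist $\f\in\PP_s$ and a compact set $E\subset\R^d$ such that $0<\HH^s(E)<\infty$, the operator $\mathfrak R^\f_{\HH^s|E}$ is bounded, and
$$
\g_{\f,+}(E)>0.
$$
If $s$ is an integer, then $E$ is purely $s$-unrectifiable. In addition,

(i) $\f$ can be chosen with $\f'>0$ if $s\in(\frac95,2)\cup(\frac{12}5,3)\cup(\frac{16}5,4)\cup(4,\infty)$;

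(ii) $\f$ can be chosen with $\f'>0$ and $\f''>0$, and hence in $\Phi$, if $s>6$.
\end{theorem}

\begin{corollary}\label{cor22}
Let $\f$ and $E$ be as in Theorem \ref{th21}. Then $\dot C_{\frac23(d-s),\frac32}(E)=0$, and $E$ carries a measure $\mu\in\Sigma_\f$ such that
$$
R^\f_{\mu,*}\le1\ \text{ in }\R^d,\qquad\int W^\mu\,d\mu=\infty.
$$
Thus \eqref{f11} and \eqref{f12} fail with any constants. In particular, parts (ii) of Theorems 2.1, 2.3 and 2.5 in \cite{AE} do not extend to convex $\f\in\Phi$ with $\f(t)\approx t^s$ for any $s\in(6,d)$.
\end{corollary}

The remaining two theorems concern questions raised in the introduction of \cite{AE}. For the Riesz kernel, the bound $\|R_\mu\|_\infty\le1$ implies $\mu(B(x,r))\le Cr^s$ \cite{MPV}. It was asked whether the growth condition is redundant for general $\f$ as well. The implication fails for our kernels.

\begin{theorem}\label{th23}
Let $s>1$, $d-1\le s<d$, and let $\f$ be any of the functions constructed for Theorem \ref{th21}. There are positive measures $\nu_J$ with densities in $C_0^\infty(\R^d)$ such that $\|R^\f_{\nu_J}\|_\infty\le1$ and
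$$
\sup_{r>0}\frac{\nu_J(B(0,r))}{\f(r)}\to\infty\quad\text{as }J\to\infty.
$$
\end{theorem}

It was also conjectured in \cite{AE} that for positive integer $s$ no choice of $\f$ makes $\g_{\f,+}$ comparable with the Bessel capacity $C_{\frac23(d-s),\frac32}$. This has a short proof.

\begin{theorem}\label{th24}
Let $s$ be an integer, $0<s<d$, and let $\f$ be continuous and increasing, $\f(0)=0$. Suppose that $\g_{\f,+}(B)\ge c\,C_{\frac23(d-s),\frac32}(B)$ for all small closed balls $B$. Then $\g_{\f,+}(D)>0=C_{\frac23(d-s),\frac32}(D)$ for every closed $s$-dimensional disc $D$.
\end{theorem}

In Section 3 we construct the measure, and reduce Theorem \ref{th21} to finding a kernel whose Fourier transform vanishes on a prescribed set. The kernels are built in Section 4. Section 5 is devoted to Theorems \ref{th23} and \ref{th24}.

\section{Measures with lacunary spectrum}

Fix $s\in(1,d)$ and let $n=\lfloor s\rfloor+1$. Then
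$$
2\le n\le d,\qquad n-1\le s<n<2s.
$$
We work in $\R^n\subset\R^d$. Fourier transforms $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ are taken in $\R^n$, and $\langle\cdot\rangle$ is the mean value over $\T^n=(\R/2\pi\Z)^n$ or over $\T$. Fix a real radial Schwartz function $\eta$ with $\widehat\eta=1$ for $|\xi|\le\frac14$ and $\widehat\eta=0$ for $|\xi|\ge\frac12$.

\begin{lemma}\label{le31}
There are $C_0=C_0(n)\ge1$ and a positive integer $q=q(n)$ with the following property. For every $M\ge2$ there is a trigonometric polynomial $\rho\ge0$ on $\T^n$, with spectrum in $\{|\xi|\le C_0M^{1/n}\}$, such that
\begin{equation}\label{f31}
\langle\rho\rangle=1,\qquad M<\rho(0)=\max\rho\le qM,\qquad\langle\rho\log\rho\rangle>\log M.
\end{equation}
\end{lemma}

\begin{proof}
The Fej\'er kernel $\mathcal F_l(t)=\sin^2(lt/2)/(l\sin^2(t/2))$ has mean $1$ and is at most $\min(l,\pi^2/(lt^2))$ for $|t|\le\pi$. Hence $\langle\mathcal F_l^{2/3}\rangle\le Cl^{-1/3}$. Jensen's inequality for the probability density $\mathcal F_l$ gives
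$$
\langle\mathcal F_l\log\mathcal F_l\rangle\ge-3\log\langle\mathcal F_l^{2/3}\rangle\ge\log l-C',\quad C'\ge0.
$$
Take $\rho(x)=\prod_{i=1}^n\mathcal F_l(x_i)$ with $l=\lceil e^{C'+1}M^{1/n}\rceil$.
\end{proof}

Let $\L$ be a large integer. Set
\begin{equation}\label{f32}
M=\L^{n-s},\qquad N=C_0\L^{1-s/n},\qquad\tau=2(q+1)N/\L,
\end{equation}
and assume that $M\ge2$ and $\tau\le\frac14$. Let $\rho$ be the polynomial from Lemma \ref{le31}. Define
$$
\AAA=\bigcup_{k\in\Z,\ 1\le k\le N^2}\big\{\xi\in\R^n:\ \big||\xi|-\sqrt k\big|\le\tau\big\},\qquad\eta_j(x)=\L^{jn}\eta(\L^jx).
$$
In the rest of this section constants may depend on $\L$.

\begin{lemma}\label{le32}
There is a positive $2\pi\Z^n$-periodic measure $\mu$ on $\R^n$ with the following properties.

(i) The spectrum of $\mu$ is contained in $\{0\}\cup\bigcup_{j\ge0}\L^j\AAA$.

(ii) $\mu(B(x,r))\le Cr^s$ for $x\in\R^n$ and $r\le1$.

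(iii) $\limsup_{r\to0}r^{-s}\mu(B(x,r))>0$ on a set of positive measure $\mu$.

(iv) If $s=n-1$, then $\mu(\Gamma)=0$ for every $C^1$ hypersurface $\Gamma\subset\R^n$.
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ put $\rho_\theta=1+(1-\theta)^q(\rho-1)$. This is a nonnegative function with mean $1$. Let $w_0=1$ and
\begin{equation}\label{f33}
\theta_j=M^{-j}w_j,\qquad w_{j+1}(x)=w_j(x)\,\rho_{\theta_j(x)}(\L^jx+\omega_j),
\end{equation}
where the phases $\omega_j\in\T^n$ will be chosen in the proof of (iii). We have $0\le\theta_j\le1$ for all $j$. Indeed, $\theta(1-\theta)^q\le1/(2q)$ on $[0,1]$, so by induction and \eqref{f31},
$$
\theta_{j+1}\le M^{-1}\big(\theta_j+qM\theta_j(1-\theta_j)^q\big)\le M^{-1}+\tfrac12\le1.
$$

(i) Suppose that $w_j$ is a trigonometric polynomial with spectrum in the ball $|\xi|\le2N\L^{j-1}$, as is true for $j=0$. Then $w_j(1-\theta_j)^q$ has spectrum in $|\xi|\le\tau\L^j$. Every frequency of $\rho-1$ has length $\sqrt k$ with $1\le k\le N^2$. Hence
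$$
w_{j+1}-w_j=w_j(1-\theta_j)^q\big(\rho(\L^jx+\omega_j)-1\big)
$$
has spectrum in $\L^j\AAA\subset\{\frac34\L^j\le|\xi|\le2N\L^j\}$, and the induction continues.

Thus $\langle w_j\rangle=1$, and each Fourier coefficient of $w_j$ is eventually constant. The measures $w_j\,dx$ therefore converge weakly to a measure $\mu$ satisfying (i). Moreover, $\mu$ and $w_j$ have the same coefficients for $|\xi|\le\frac12\L^j$, while the spectrum of $w_j$ lies in $|\xi|\le\frac14\L^j$. Consequently $w_j=\eta_j*\mu$, that is,
\begin{equation}\label{f34}
\theta_j(x)=\L^{js}\int\eta(\L^j(x-y))\,d\mu(y).
\end{equation}

(ii) Take a Schwartz function $\phi\ge0$ with $\phi\ge1$ on $B(0,1)$ and $\supp\widehat\phi\subset\{|\xi|\le\frac12\}$. Then
$$
\mu(B(x,\L^{-j}))\le\int\phi(\L^j(x-y))\,w_j(y)\,dy\le CM^j\L^{-jn}=C\L^{-js},
$$
which gives (ii). Covering a large ball by small ones, we also get
\begin{equation}\label{f35}
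\L^{js}\mu(B(x,t\L^{-j}))\le Ct^n,\quad t\ge1,\ j\ge0.
\end{equation}

(iii) The function $D(\theta)=\langle\rho_\theta\log\rho_\theta\rangle$ is continuous on $[0,1]$, and $D(0)>\log M$. Hence there are $c_1,C_1>0$ with
$$
D(\theta)-\log M\ge c_1-C_1\theta,\quad0\le\theta\le1.
$$
Let $S_j=\langle w_j\log\theta_j\rangle$, where $0\log0=0$. Then $S_0=0$ and $S_j\le0$. By \eqref{f33}, the average of $S_{j+1}$ over $\omega_j\in\T^n$ equals $S_j+\langle w_j(D(\theta_j)-\log M)\rangle$. So we can choose $\omega_j$ for which
$$
S_{j+1}\ge S_j+c_1-C_1\langle w_j\theta_j\rangle.
$$
Summing these inequalities, we find that $\limsup_j\langle w_j\theta_j\rangle\ge c_1/C_1$.

The spectrum of $\theta_j$ lies where the coefficients of $\mu$ and $w_j$ agree, so $\int_{\T^n}\theta_j\,d\mu=(2\pi)^n\langle w_j\theta_j\rangle$. Since $\theta_j\le1$, Fatou's lemma shows that $\limsup_j\theta_j>0$ on a set of positive measure $\mu$. On the other hand, if $\mu(B(x,r))=o(r^s)$ as $r\to0$, then $\theta_j(x)\to0$ by \eqref{f34} and \eqref{f35}. This proves (iii).

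(iv) Suppose that $\mu(\Gamma)>0$. By (ii), $\mu|\Gamma$ is absolutely continuous with respect to $\HH^s|\Gamma$. The differentiation and density theorems \cite[Chapters 2 and 6]{Ma} give a point $x\in\Gamma$ at which the measures $r^{-s}\mu(x+r\,\cdot\,)$ converge weakly to $a\HH^s|T$ as $r\to0$. Here $a>0$ and $T$ is a hyperplane through the origin; let $e$ be its unit normal. By \eqref{f34} and \eqref{f35},
$$
\theta_j(x+\L^{-j}te)\to a\eta^*(t),\qquad\eta^*(t)=\int_T\eta(te-z)\,d\HH^s(z),\quad t\in\R.
$$
Hence $\eta^*\ge0$. But the one-dimensional Fourier transform of $\eta^*$ equals $1$ near the origin, so $\int\eta^*\,dt=1$ and $\int t^2\eta^*\,dt=0$. This is impossible.
\end{proof}

We need two facts of non-homogeneous Calder\'on--Zygmund theory. They are the two halves of the proof of \cite[Theorem 2.6]{AE}, and the first is a case of the $T1$ theorem of \cite{NTV}. Let $\f\in\PP_s$, and let $\nu$ be a nonzero measure with compact support such that $\nu(B(x,r))\le Cr^s$ for all balls.

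(A) If $R^\f_{\nu,*}$ is bounded on $\supp\nu$, then $\mathfrak R^\f_\nu$ is bounded.

(B) If $\mathfrak R^\f_\nu$ is bounded, then $\supp\nu$ carries a nonzero measure $\nu'\in\Sigma_\f$ with $R^\f_{\nu',*}\le1$ in $\R^d$.

\begin{lemma}\label{le33}
Suppose that $\f\in\PP_s$ has period $\L$, and that the Fourier transform of $K_\f|\R^n$ vanishes on $\AAA$. Then there is a compact set $E\subset\R^n$ with $0<\HH^s(E)<\infty$ such that $\mathfrak R^\f_{\HH^s|E}$ is bounded and $\g_{\f,+}(E)>0$. If $s$ is an integer, $E$ is purely $s$-unrectifiable.
\end{lemma}

\begin{proof}
Write $K=K_\f|\R^n$. This field is locally integrable because $s<n$. The estimates for its derivatives show that $\widehat K$ is smooth away from the origin. Also $\widehat K(\L\xi)=\L^{s-n}\widehat K(\xi)$, so $\widehat K$ vanishes on every $\L^j\AAA$. The fields
$$
K_j=K*(\eta_{j+1}-\eta_j),\qquad K_j(x)=\L^{js}K_0(\L^jx),
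$$
belong to the Schwartz class. If $\mu$ is the measure from Lemma \ref{le32}, then $K_j*\mu\equiv0$ by property (i).

Take $\chi\in C_0^\infty(\R^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\pi,\pi]^n$, and put $\nu=\chi\mu$. Then $\nu(B(x,r))\le Cr^s$ for all $r>0$. By \eqref{f35}, for $j\ge0$,
\begin{equation}\label{f36}
|K_j*\nu(x)|=\bigg|\int K_j(x-y)\big(\chi(y)-\chi(x)\big)\,d\mu(y)\bigg|\le C\L^{-j}.
\end{equation}
Since $K*\eta$ is bounded, it follows that $|K*\eta_J*\nu|\le C$ for all $J\ge0$.

Since $\int\eta=1$, we have $|K*\eta(x)-K(x)|\le C|x|^{-s-1}$ for $|x|\ge1$. By scaling,
$$
\big|K*\eta_J(x)-K(x)\mathbf1_{\{|x|>\e\}}\big|\le\frac{C\e}{(\e+|x|)^{s+1}},\qquad\L^{-J-1}<\e\le\L^{-J}.
$$
The integral of any translate of the right hand side with respect to $\nu$ is at most $C$. Hence $|R^\f_{\nu,\e}|\le C$ on $\R^n$ for $\e\le1$, and this is trivial for $\e>1$. By (A), $\mathfrak R^\f_\nu$ is bounded.

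By property (iii) there is a compact set $E\subset[-\pi,\pi]^n$ with $\mu(E)>0$, on which the upper $s$-density of $\mu$ is bounded below. It is bounded above by property (ii). Therefore $\HH^s|E\approx\mu|E=\nu|E$, see \cite[Theorem 6.9]{Ma}. So $0<\HH^s(E)<\infty$ and $\mathfrak R^\f_{\HH^s|E}$ is bounded.

Apply (B) to $\nu|E$. The resulting measure $\nu'$ has a transform $R^\f_{\nu'}$ which exists off the Lebesgue null set $E$ and is bounded by $1$. Thus $\g_{\f,+}(E)>0$. Finally, if $s$ is an integer, then $s=n-1$, and $E$ is purely unrectifiable by property (iv).
\end{proof}

\section{Proof of Theorem \ref{th21} and Corollary \ref{cor22}}

In this section $N$, $\tau$ and $\AAA$ are as in Section 3, and constants do not depend on $\L$. A \emph{radial field} with profile $f$ is a map $x\mapsto f(|x|)x/|x|$. Note that if $U$ is a Schwartz radial field, the series $\sum_{j\in\Z}\L^{js}U(\L^jx)$ converges with all derivatives away from the origin. It also converges in the sense of tempered distributions, because $0<s<n$.

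If no monotonicity is required, we can make $\widehat{K_\f}$ vanish on a whole annulus containing $\AAA$.

\begin{lemma}\label{le41}
For all large $\L$ there is $\f\in\PP_s$ with period $\L$ such that the Fourier transform of $K_\f|\R^n$ vanishes on $\AAA$.
\end{lemma}

\begin{proof}
Let $V(x)=x\,u(x)^2$, where $u$ is a real radial Schwartz function with $u(0)\ne0$ and $\supp\widehat u\subset\{|\xi|\le\frac14\}$. Put $\delta=8N/\L\approx\L^{-s/n}$, and define the radial field $Z$ by $\widehat Z(\xi)=\widehat V(\xi)\widehat\eta(\xi/\delta)$. Since $\widehat V(0)=0$, we have $Z(x)=\delta^{n+1}\widetilde Z(\delta x)$, where $\widetilde Z$ is odd and stays in a bounded subset of the Schwartz class. Hence
$$
|Z(x)|\le C_Q\,\delta^{n+2}|x|(1+\delta|x|)^{-Q}\quad\text{for every }Q.
$$
The spectrum of $V-Z$ lies in $\{2N/\L\le|\xi|\le\frac12\}$. So the radial field
$$
K(x)=\sum_{j\in\Z}\L^{js}(V-Z)(\L^jx)
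$$
has $\widehat K=0$ for $\frac12<|\xi|<2N$, and in particular on $\AAA$.

It remains to see that its profile $f$ is positive, for then $\f=1/f$ is the required function. The profile of $V$ is nonnegative, and is at least $cr$ on some interval $(0,r_0]$. For $r_0/\L\le r\le r_0$ we obtain
$$
f(r)\ge cr-C_Q\,r\delta^{n+2}\sum_{j\in\Z}\L^{j(s+1)}(1+\delta\L^{j-1})^{-Q}.
$$
For $j\ge2$ we have $\delta\L^{j-1}\ge\L^{(j-1)(1-s/n)}$. If $Q(1-s/n)\ge s+2$, the sum is therefore at most $C\L^{s+1}$. Since $\delta^{n+2}\L^{s+1}\approx\L^{1-2s/n}$ and $2s>n$, we get $f>0$ on $[r_0/\L,r_0]$ for large $\L$. By self-similarity, $f>0$ everywhere.
\end{proof}

To obtain monotone and convex functions we use the fact that the shells forming $\AAA$ are thin. We start from a function which equals $r^\a$, with $\a<s$, on most of each period and then rises steeply. Deleting the shells from the spectrum turns out to be a small perturbation of it.

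\begin{lemma}\label{le42}
Let $m\in\{1,2\}$. Suppose that there is $\a\in(m-1,s)$ such that the number $\k=\frac{n+1}2-m-\a$ satisfies
\begin{equation}\label{f41}
0<\k\le1,\qquad2(n-s)(n+1-\a)<n\k(n+1-s).
\end{equation}
Then for all large $\L$ the function $\f$ in Lemma \ref{le41} can be chosen with $\f^{(m)}>0$.
\end{lemma}

\begin{proof}
By \eqref{f41} there are $p>2/\k-1\ge1$ and $\sigma\in(0,1)$ such that
$$
\Big(\sigma+(p+1)\frac{n-s}n\Big)(n+1-\a)<n+1-s.
$$
Set
$$
L=N^p,\qquad\l=\L^\sigma,\qquad\O=\l L,\qquad\delta=L^{-\k}N^{2-\k}.
$$
As $\L\to\infty$, we have $\delta\to0$ and $L/N\to\infty$. By \eqref{f32}, for large $\L$,
\begin{equation}\label{f42}
(2\O N)^{n+1-\a}\le\L^{n+1-s},\qquad\text{and hence}\quad2\O N\le\L.
\end{equation}

1. \emph{The initial function.} Choose $b>1$ and a smooth function $\psi$ on $(0,\infty)$ such that:
\begin{itemize}
\item $\psi=0$ on $(0,1]$, and $\psi(r)=e^{-1/(r-1)}$ for $r$ slightly larger than $1$;
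\item $\psi(r)=r^\a$ for $r\ge b$;
\item $\psi^{(m)}>0$ on $(1,\infty)$.
\end{itemize}
For $m=1$ this is clearly possible. For $m=2$ it is possible if $b>\a/(\a-1)$, since then the tangent to $r^\a$ at $b$ is negative at $r=1$. Let $\zeta$ be smooth, $0\le\zeta\le1$, with $\zeta=1$ on $(0,b]$ and $\zeta=0$ on $[2b,\infty)$. Define
$$
\f_0(r)=\zeta(r)r^\a+\L^{s-\a}\psi(r),\qquad r\in I=[3b/\L,3b],
$$
and extend $\f_0$ by the rule $\f_0(\L r)=\L^s\f_0(r)$. The definitions match near the endpoints of $I$, so $\f_0\in\PP_s$. Note that $\f_0(r)=r^\a$ on $[2b/\L,1]$.

Put $f_0=1/\f_0$. For large $\L$ and $0\le i\le m$ we have
\begin{gather}
r^i|\f_0^{(i)}(r)|\le Cr^m\f_0^{(m)}(r)\ \text{ on }I,\qquad|\f_0^{(i)}|\le C\L^{s-\a}\ \text{ on }[1,3b],\label{f43}\\
f_0(r)\le Cr^{-s}\ \text{ for }r>0,\qquad r^l|f_0^{(l)}(r)|\le C_l\L\ \text{ for }r\ge\tfrac12,\ l\ge0.\label{f44}
\end{gather}
Indeed, for $r\le b$ the first inequality in \eqref{f43} holds for each of the two summands of $\f_0$. On $[b,3b]$ the second summand dominates together with its derivatives. The second inequality in \eqref{f43} and the first in \eqref{f44} are immediate.

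For the last inequality, note that $|\psi^{(i)}|\le C_{i,\beta}\psi^{1-\beta}$ on $[1,3b]$ for all $i$ and all $\beta\in(0,1)$. On $[\frac12,3b]$ we have $\f_0\ge c$, and so $|\f_0^{(i)}|\le C_{i,\beta}\L^{s\beta}\f_0$. This gives $|f_0^{(l)}|\le C_{l,\beta}\L^{ls\beta}$ there, and we take $\beta$ small. On $[3b,\L]$ we have $f_0(r)=\L^{\a-s}r^{-\a}$, and larger $r$ are covered by self-similarity.

2. \emph{Its Fourier transform.} The Fourier transform of a radial field with profile $f$ is $-i(2\pi)^{n/2}$ times a radial field with some profile $F$. For Schwartz fields,
$$
F(t)=\int_0^\infty f(r)\JJ(rt)r^{n-1}dr,\qquad f(r)=\int_0^\infty F(t)\JJ(rt)t^{n-1}dt,
$$
where $\JJ(z)=z^{1-n/2}J_{n/2}(z)$; the first formula holds for all integrable fields. The function $\JJ$ is entire and odd. The standard asymptotics of Bessel functions give, for $z\ge1$,
\begin{equation}\label{f45}
\JJ^{(i)}(z)=\operatorname{Re}\big(e^{\sqrt{-1}\,z}a_i(z)\big),\qquad|a_i^{(l)}(z)|\le C_{i,l}\,z^{-\frac{n-1}2-l}.
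\end{equation}

Let $F_0$ correspond to $f_0$. We claim that
\begin{equation}\label{f46}
|F_0^{(l)}(t)|\le C_l\,t^{\a-n-l},\qquad\O/2\le t\le2\O N,\quad l\ge0.
\end{equation}
Take a smooth $\chi_1$ equal to $1$ on $(0,\frac12]$ and to $0$ on $[1,\infty)$, and write
$$
f_0=\chi_1r^{-\a}+(1-\chi_1)f_0+\chi_1(f_0-r^{-\a}).
$$
The first term is a smoothly truncated homogeneous field of degree $-\a$, $0<\a<n$, so its transform satisfies \eqref{f46}.

For the second term, \eqref{f44} and integration by parts bound each derivative of the transform by $C_Q\L t^{-Q}$ for every large $Q$. This is sufficient, since $t\ge\L^\sigma/2$.

The third term vanishes for $r>2b/\L$ and is at most $Cr^{-s}$. On its support $rt\le2b$ by \eqref{f42}, so $|\partial_t^l\JJ(rt)|\le C_l\,rt^{1-l}$. Its contribution to $F_0^{(l)}$ is therefore at most
$$
C_l\,t^{1-l}\int_0^{2b/\L}r^{n-s}dr\le C_l\,\L^{s-n-1}t^{1-l}\le C_l\,t^{\a-n-l},
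$$
again by \eqref{f42}. This proves \eqref{f46}.

3. \emph{The shells.} Let $t_k=\O\sqrt k$ for $1\le k\le N^2$. Consecutive points are at least $\O/(3N)$ apart, and this exceeds $4\l$ for large $\L$. Take $\phi\in C_0^\infty(-2,2)$ with $\phi=1$ on $[-1,1]$, and set
$$
g_k(r)=\int_0^\infty F_0(t)\,\phi\Big(\frac{t-t_k}\l\Big)\JJ(rt)\,t^{n-1}dt,\qquad g=\sum_kg_k.
$$
Then $g$ is the profile of a Schwartz radial field. For $0\le i\le m$ and all $z>0$,
\begin{equation}\label{f47}
|\JJ^{(i)}(z)|\le Cz^{m-i-\frac{n-1}2}=Cz^{1-\k-\a-i}.
\end{equation}
For $z\ge1$ this follows from \eqref{f45}. For $z\le1$ it holds because $\JJ(z)=O(z)$, and because the exponent is at most $1$ if $i=0$ and at most $0$ if $i\ge1$. Here we use that $m=2$ forces $n\ge6$.

If $\l r\le1$, we estimate $g_k^{(i)}(r)$ directly by \eqref{f46} and \eqref{f47}. If $\l r>1$, we use \eqref{f45} and integrate by parts $Q+1$ times in $t$. Each integration gains a factor $C/(\l r)$, by \eqref{f46} and since $t\ge\l$. In both cases
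$$
r^{\a+i}|g_k^{(i)}(r)|\le C_Q\frac\l{t_k}(rt_k)^{1-\k}(1+\l r)^{-Q-1}\le C_Q\Big(\frac\l{t_k}\Big)^\k(1+\l r)^{-Q}.
$$
Now $t_k/\l=L\sqrt k$ and $\sum_{k\le N^2}k^{-\k/2}\le CN^{2-\k}$. Therefore
\begin{equation}\label{f48}
r^{\a+i}|g^{(i)}(r)|\le C_Q\,\delta\,(1+\l r)^{-Q},\qquad r>0,\quad0\le i\le m.
\end{equation}

4. \emph{The corrected function.} Put $h(r)=\sum_{j\in\Z}\L^{js}g(\L^jr)$. By \eqref{f48},
$$
r^{\a+i}|h^{(i)}(r)|\le C_Q\,\delta\sum_{j\in\Z}\L^{j(s-\a)}(1+\l\L^jr)^{-Q}.
$$
Fix $Q$ with $\sigma Q\ge2s+1$, and let $r\in I$. The terms with $j\le-1$ add up to at most $2\L^{\a-s}$. So do the terms with $j\ge1$, because $\L^jr\ge\L^{j-1}$. The term with $j=0$ is at most $1$, and is at most $\L^{\a-s}$ if $r\ge1$. Recall that $\f_0=r^\a$ on $I\cap(0,1]$, and use the second inequality in \eqref{f43} on $[1,3b]$. We find that $v=\f_0h$ satisfies
$$
r^i|v^{(i)}(r)|\le C\delta,\qquad r\in I,\quad0\le i\le m.
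$$
Hence for large $\L$ the function
$$
\f_1=\frac1{f_0-h}=\frac{\f_0}{1-v}
$$
belongs to $\PP_s$. By the first inequality in \eqref{f43}, $\f_1^{(m)}=(1+O(\delta))\f_0^{(m)}>0$ on $I$, and so everywhere.

By self-similarity of $f_0$, the transform of the radial field with profile $f_0-h$ has the profile
$$
F_0(t)\bigg(1-\sum_{j\in\Z}\sum_k\phi\Big(\frac{\L^{-j}t-t_k}\l\Big)\bigg),\qquad t>0.
$$
The terms of the double sum have disjoint supports, since those with $j=0$ are disjoint and lie in $[\O/2,2\O N]$, and $4N<\L$. So this profile vanishes whenever $|t-t_k|\le\l$.

Finally, let $\f(r)=\f_1(r/\O)$. The Fourier transform of $K_\f|\R^n$ vanishes for $\big||\xi|-\sqrt k\big|\le1/L$, $1\le k\le N^2$. By \eqref{f32} and \eqref{f42}, $\tau L\le(q+1)/\l\le1$ for large $\L$. Thus it vanishes on $\AAA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th21}]
Lemmas \ref{le33} and \ref{le41} give everything except (i) and (ii). A convex function in $\PP_s$ has positive derivative, so it remains to verify the hypothesis of Lemma \ref{le42}.

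For $\a=\frac{n-1}2-m$ we have $\k=1$, and the second inequality in \eqref{f41} becomes
\begin{equation}\label{f49}
(3+2m)(n-s)<n.
\end{equation}
If $n\ge4m-1$, then $m-1\le\a<s$. Under \eqref{f49}, any slightly larger $\a$ therefore satisfies all the conditions.

Recall that $n-s\le1$. For $m=1$ we need $n\ge3$ and $s>\frac45n$. This covers the intervals $(\frac{12}5,3)$, $(\frac{16}5,4)$ and all $s>4$. For $m=2$ we need $n\ge7$ and $s>\frac67n$, which covers all $s>6$.

In the remaining case $n=2$, $m=1$, let $\a\to0$. Then $\k\to\frac12$, and \eqref{f41} turns into $6(2-s)<3-s$, that is, $s>\frac95$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor22}]
A set of finite measure $\HH^s$ has zero capacity $\dot C_{\frac23(d-s),\frac32}$ \cite[Theorem 5.1.9]{AH}. By Wolff's inequality \cite[Section 4.5]{AH}, every nonzero measure $\mu$ on such a set has $\int W^\mu d\mu=\infty$. Take for $\mu$ the measure $\nu'$ from the proof of Lemma \ref{le33}. It contradicts \eqref{f11}, and by (A) the operator $\mathfrak R^\f_\mu$ is bounded. The set $E$ contradicts \eqref{f12}.
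\end{proof}

\section{Proof of Theorems \ref{th23} and \ref{th24}}

\begin{proof}[Proof of Theorem \ref{th23}]
Here $n=d$. We keep the notation of Section 3 and switch off the feedback in \eqref{f33}, that is, we consider
$$
v_J(x)=\prod_{j=0}^{J-1}\rho(\L^jx),\qquad\nu_J=\chi v_J\,dx.
$$
Put $A=\rho(0)/M$. Then $1<A\le q<\L$ and $\max v_J=v_J(0)=(AM)^J$. The proofs of parts (i) and (ii) of Lemma \ref{le32} apply to $v_J$. They show that its spectrum lies in $\{0\}\cup\bigcup_j\L^j\AAA$, and that
$$
\int_{B(x,t\L^{-j})}v_J\,dy\le Ct^nA^j\L^{-js},\qquad t\ge1,\ j\ge0,
$$
with $C$ independent of $J$. As in \eqref{f36}, we obtain $|K_j*\nu_J|\le C(A/\L)^j$. Since $\nu_J$ has a smooth density,
$$
|R^\f_{\nu_J}|=\bigg|K*\eta*\nu_J+\sum_{j\ge0}K_j*\nu_J\bigg|\le C.
$$
On the other hand, the spectrum of $v_J$ lies in $|\xi|\le\frac14\L^J$. By Bernstein's inequality, $v_J\ge\frac12(AM)^J$ on $B(0,\L^{-J})$. Hence $\nu_J(B(0,\L^{-J}))\ge cA^J\f(\L^{-J})$. It remains to divide $\nu_J$ by a constant.
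\end{proof}

\begin{proof}[Proof of Theorem \ref{th24}]
The Bessel capacity of a small ball of radius $r$ is comparable with $r^s$, and that of $D$ is zero \cite[Section 5.1]{AH}. The growth condition gives $\g_{\f,+}(\overline B(0,r))\le\f(2r)$. So the hypothesis implies $\f(t)\ge ct^s$ for small $t$, and by monotonicity for all $t\le4$.

We may assume that $D\subset\R^s\times\{0\}$ has radius at most $1$. Let $\mu=\chi\HH^s|D$, where $\chi\ge0$ is a nonzero Lipschitz function on $\R^s$ supported in $D$. A small multiple of $\mu$ belongs to $\Sigma_\f$. Let $x=(x',x'')\in\R^s\times\R^{d-s}$ with $x''\ne0$. If $\dist(x,D)\ge1$, then $|R^\f_\mu(x)|\le\|\mu\|/\f(1)$. Otherwise,
$$
R^\f_\mu(x)=\int_{|y'|\le3}K_\f(y',-x'')\,\chi(x'+y')\,dy'.
$$
The first $s$ components of the kernel are odd in $y'$, so in them we may subtract $\chi(x')$ from $\chi(x'+y')$. This gives
$$
|R^\f_\mu(x)|\le C\int_{|y'|\le3}\frac{|y'|^2+|x''|}{(|y'|^2+|x''|^2)^{(s+1)/2}}\,dy'\le C.
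$$
Thus $R^\f_\mu\in L^\infty(\R^d)$, and $\g_{\f,+}(D)>0$.
\end{proof}

\end{document}
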